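\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ex}{ex}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title[The non-tempered twisted GGP problem]{The non-tempered twisted Gan--Gross--Prasad problem for biquadratic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ and $K$ be distinct quadratic extensions of a $p$-adic field, $p$ odd. The twisted Gan--Gross--Prasad problem asks which representations of $\UU(V_K)$ map to the Weil representation of $\UU(V)$, where $V$ is skew-Hermitian over $E$. We prove that the $L$-packet of every relevant Arthur parameter contains exactly one such representation, for exactly one $V$, and we identify both. In the opposite direction, we show that the existence of such a representation forces all of the inclusions defining relevance except possibly the lowest two, and that it does not force relevance itself.
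\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a finite extension of $\mathbb{Q}_p$ with $p$ odd, and let $E/F$ be a quadratic extension. Fix a nontrivial additive character $\psi$ of $F$ and a character $\mu$ of $E^\times$ extending the quadratic character of $E/F$. These determine a Weil representation $\omega_V$ of $\UU(V)$ for each skew-Hermitian space $V$ over $E$. In \cite{GGP23}, Gan, Gross and Prasad fixed a second quadratic \'etale $F$-algebra $K$, set $V_K=V\otimes_FK$, and posed the problem of computing
\[ \Hom_{\UU(V)}(\pi,\omega_V) \]
for irreducible representations $\pi$ of $\UU(V_K)$. For $K=F\times F$ this is the Fourier--Jacobi problem of \cite{GGP12}, and for $K=E$ the larger group is $\GL(V)$. This paper concerns the remaining case, in which $L=EK$ is a biquadratic field.

In this case the two skew-Hermitian spaces of dimension $n$ become isometric over $K$. So both unitary groups lie in one quasi-split group $G_n=\UU(V_K)$. We set
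\[ m(\pi):=\sum_{V}\dim \Hom_{\UU(V)}(\pi,\omega_V) \]
and call $\pi$ \emph{distinguished} if $m(\pi)\neq0$. According to the conjecture of \cite{GGP23}, a tempered $L$-packet has total multiplicity one, and root numbers single out the pair $(V,\pi)$ that contributes. This was checked there for $n\le 2$ and for unitary principal series, extended to further packets by Chen and Gan (\cite{CG25}), and proved for all tempered parameters by Le (\cite{Le25b}).

The local components of square-integrable automorphic representations need not be tempered, so one also wants an answer for the $L$-packet $\Pi_{\phi_M}$ attached to an Arthur parameter $M$. For the untwisted problems, \cite[Conjecture 6.1]{GGP20} predicts the answer in terms of \emph{relevant pairs} of parameters, and non-tempered twisted problems are taken up in \cite{GGP23}. In our case the two members of the pair come from a single parameter. Let $c$ and $\tau$ generate $\mathrm{Gal}(L/K)$ and $\mathrm{Gal}(L/E)$, put $\mu_L=\mu\circ N_{L/E}$, and define
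\[ \theta N:={}^{c\tau}N\otimes\mu_L \]
for a representation $N$ of the Weil--Deligne group $WD_L$. We say that $M$ is \emph{relevant} if
\begin{equation}\label{eq relevant}
M=\bigoplus_{b\geq1}\big(N_b\boxtimes S_b\ \oplus\ \theta N_b\boxtimes S_{b-1}\big)
\end{equation}
for some tempered representations $N_b$ of $WD_L$. Here $S_b$ is the $b$-dimensional irreducible representation of the Arthur $\SL_2(\BC)$, and $S_0=0$. This says that $(M,\theta M)$ is a relevant pair in the sense of \cite{GGP20}. The biquadratic form of \cite[Conjecture 6.1]{GGP20} is then the following.

\begin{conj}\label{conj}
Let $M$ be an Arthur parameter of $G_n$.
\begin{enumerate}
\item If $M$ is relevant, then $\sum_{\pi\in\Pi_{\phi_M}}m(\pi)=1$.
\item If $M$ is not relevant, then no member of $\Pi_{\phi_M}$ is distinguished.
\end{enumerate}
\end{conj}

For the untwisted problem on general linear groups, Gurevich proved that relevance is necessary (\cite{Gur22}), and Chan proved the full conjecture (\cite{Cha22}). Chen, Chong and Wang recently studied Bessel models of classical groups (\cite{CCW26}). They showed in particular that relevance is necessary there for co-tempered parameters, but not in general. These results do not apply to $\UU(V)\subset\UU(V_K)$, where there is only one representation and no restriction from one factor to the other.

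Write $\phi_M=\bigoplus_{x\in\frac12\Z}M_x|\cdot|_L^x$ with each $M_x$ tempered. The members of $\Pi_{\phi_M}$ are Langlands quotients $L(\DD_M;\pi_0)$, indexed by $\pi_0\in\Pi_{M_0}$ (see \S\ref{sec parameters}). Our main result proves Conjecture \ref{conj}(1).

\begin{thm}[Theorem \ref{thm main}]\label{thm intro 1}
Let $M$ be a relevant Arthur parameter of $G_n$.
\begin{enumerate}
\item There is exactly one pair $(V,\pi)$ with $\pi\in\Pi_{\phi_M}$ and $\Hom_{\UU(V)}(\pi,\omega_V)\neq0$, and this space has dimension one.
\item We have $\pi=L(\DD_M;\pi_0)$, where $\pi_0$ is the distinguished member of $\Pi_{M_0}$.
\item The space $V$ is the one attached to the tempered parameter $M|_{WD_L}$.
\end{enumerate}
\end{thm}

Thus both $V$ and $\pi$ can be read from the root-number recipe for tempered parameters.

The standard module of $\pi$ carries at most one functional up to scalars, and the task is to make it descend to $\pi$. We split the Langlands data into an integral and a half-integral part, which take over the roles of the two representations in an untwisted problem. A closed union of $\UU(V)$-orbits pairs each exponent $x\geq1$ in one part with the exponent $x-\frac12$ in the other. Together with Jantzen's decomposition (\cite{Jan97}), this reduces the theorem to Langlands data with all exponents equal to $\frac12$.

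In that case the partner of a factor $\delta|\cdot|^{1/2}$ is a summand $\theta\delta$ of $M_0$, which need not appear in any Jacquet module of $\pi_0$. We detect it through the family $\theta\delta|\cdot|^s\rtimes\pi$. When $\delta$ is conjugate self-dual and occurs once, the inclusion $\theta\delta\subset M_0$ makes this family constant to first order at $s=0$. A functional supported on the boundary orbits therefore deforms to first order. Its deformation cannot stay on the boundary, and its restriction to the open orbits gives a functional on $\pi$. No root number is computed in this argument.

Next we turn to Conjecture \ref{conj}(2). By Lemma \ref{lem relevant}, $M$ is relevant if and only if
\begin{equation}\label{eq inclusions}
\theta M_{x+1/2}\subset M_x
\end{equation}
for all $x\in\frac12\Z_{\geq0}$.

\begin{thm}\label{thm intro 2}
\
\begin{enumerate}
\item (Theorem \ref{thm converse}) If $\Pi_{\phi_M}$ has a distinguished member, then \eqref{eq inclusions} holds for all $x\geq1$.
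\item (Theorem \ref{thm example}) There is an Arthur parameter of $G_5$ whose $L$-packet has a distinguished member and for which \eqref{eq inclusions} fails at $x=\frac12$. In particular, Conjecture \ref{conj}(2) is false.
\end{enumerate}
\end{thm}

We do not classify the non-relevant parameters whose packets have a distinguished member. The hypothesis that $p$ is odd is made only in order to quote the tempered case (Theorem \ref{thm Le}).

In \S\ref{sec notation}, we fix notation and collect the results we need on Weil representations, Jacquet modules and $L$-packets. In \S\ref{sec orbits}, we compute the orbit filtration of an induced representation and draw three consequences. The case of exponent $\frac12$ is treated in \S\ref{sec half}. Theorem \ref{thm intro 1} is proved in \S\ref{sec main} and Theorem \ref{thm intro 2} in \S\ref{sec converse}.

\section{Notation and preliminaries}\label{sec notation}

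All representations are smooth and complex. We write $\sigma\leq\pi$ if $\sigma$ is an irreducible subquotient of $\pi$. Let $E'$ be the fixed field of $c\tau$, and let $\nu=|\det|_L$. For a representation $\kappa$ of $\GL_k(L)$, we call $k$ its degree and set
\[ \kappa^*=({}^c\kappa)^\vee,\qquad \theta\kappa={}^{c\tau}\kappa\otimes(\mu_L\circ\det). \]
Since ${}^\tau\mu_L=\mu_L$ and ${}^c\mu_L=\mu_L^{-1}$, these are commuting involutions.

For irreducible $\kappa$ of positive degree, the \emph{exponent} $\ex(\kappa)$ is the real number $s$ such that $\kappa\nu^{-s}$ has unitary central character. A representation of finite length is \emph{integral} (resp.\ \emph{half-integral}) if all members of its cuspidal support have exponent in $\Z$ (resp.\ $\frac12+\Z$). In either case we call it \emph{homogeneous}. The letter $\delta$ always denotes a unitary discrete series representation of some $\GL_k(L)$, which we identify with its parameter.

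\subsection{Weil representations}

Every element of $F^\times$ is a norm from $L$ to $K$, so the isometry class of $V_K$ depends only on $n=\dim V$. The groups $G_n$ with $n$ of fixed parity form a Witt tower.

The representation $\omega_V$ is unitary and admissible. We use the following standard properties (see \cite{Kud94}).

\begin{enumerate}
\item[(W1)] The restriction of $\omega_{V_1\oplus V_2}$ to $\UU(V_1)\times\UU(V_2)$ is $\omega_{V_1}\otimes\omega_{V_2}$.
\item[(W2)] Let $Y\subset V$ be isotropic. Then $\omega_V$ is realized on Schwartz functions on $\Hom_E(Y,E)$ with values in $\omega_{Y^\perp/Y}$. Evaluation at $0$ is equivariant for the stabilizer of $Y$, which acts on the target through $\GL(Y)\times\UU(Y^\perp/Y)$ by $\mu(\det)|\det|_E^{1/2}\otimes\omega_{Y^\perp/Y}$. The pointwise stabilizer of $Y^\perp$ is the group of Hermitian forms $B$ on $\Hom_E(Y,E)$. It acts at the point $\varphi$ by $\psi(B(\varphi,\varphi))$, up to a fixed rescaling of $\psi$.
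\end{enumerate}

Let $(T,h)$ be a skew-Hermitian space for $L/E'$. Write $\omega_T$ for its Weil representation with respect to $\psi\circ\Tr_{E'/F}$ and $\mu_L$. Let $\Res T$ be the underlying $E$-space with the form $\Tr_{L/E}h$.

\begin{enumerate}
\item[(W3)] The restriction of $\omega_{\Res T}$ to $\UU(T)$ is $\omega_T$.
\end{enumerate}

Indeed, the two sides come from the same symplectic space over $F$, so they differ by a character. By (W1) we may assume that $T$ is split. By (W2), the character is then trivial on a Siegel Levi subgroup, hence trivial.

For a representation $\kappa$ of $\GL_k(L)$ we set
\[ m'(\kappa):=\sum_{\dim T=k}\dim\Hom_{\UU(T)}(\kappa,\omega_T). \]
Each summand is unchanged when $\kappa$ is twisted by $\nu^s$.

\subsection{Langlands classification}

We write $\times$ and $\rtimes$ for normalized parabolic induction. Let $r_k$ be the normalized Jacquet functor from $G_n$ to $\GL_k(L)\times G_{n-2k}$. We write $r_{k_1,\dots,k_t}$ for the Jacquet functors of general linear groups, and we omit subscripts that are clear. An irreducible $\xi$ of positive degree is a \emph{left factor} of $\pi$ if $\xi\otimes\sigma\leq r(\pi)$ for some $\sigma$.

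By Tadi\'c's form of the geometric lemma (\cite{BZ77}; see \cite{MT02} for unitary groups), $r(\kappa\rtimes\sigma)$ is, in the Grothendieck group, the sum of the terms
\begin{equation}\label{eq Tadic}
(\kappa_1\times\kappa_3^*\times\xi)\otimes(\kappa_2\rtimes\sigma_1),\qquad \kappa_1\otimes\kappa_2\otimes\kappa_3\leq r(\kappa),\quad \xi\otimes\sigma_1\leq r(\sigma).
\end{equation}
Factors of degree zero are allowed here. The representations $\kappa\rtimes\sigma$ and $\kappa^*\rtimes\sigma$ have the same constituents.

Let $\DD=\{\Delta_1,\dots,\Delta_r\}$ be a multi-set with $\Delta_i=\delta_i\nu^{s_i}$ and $s_1\geq\dots\geq s_r>0$. Let $\pi_0$ be an irreducible tempered representation of some $G_{n_0}$. We set
\[ I(\DD)=\Delta_1\times\dots\times\Delta_r,\qquad I(\DD;\pi_0)=I(\DD)\rtimes\pi_0. \]
Their unique irreducible quotients $L(\DD)$ and $L(\DD;\pi_0)$ occur with multiplicity one. Also, $L(\DD;\pi_0)$ is the unique irreducible subrepresentation of $\Delta_1^*\times\dots\times\Delta_r^*\rtimes\pi_0$. Hence, if $\DD=\DD'\sqcup\DD''$ and no exponent in $\DD''$ exceeds an exponent in $\DD'$, then Frobenius reciprocity gives a surjection
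\begin{equation}\label{eq stages}
r(L(\DD;\pi_0))\twoheadrightarrow L(\DD')^*\otimes L(\DD'';\pi_0).
\end{equation}

We use two facts from \cite{Zel80}. If $|s-s'|<1$, then $\delta\nu^s\times\delta'\nu^{s'}$ is irreducible, so its factors commute. The product $\delta\nu^{-1/2}\times\delta\nu^{1/2}$ has length two. Its subrepresentation $u(\delta)$ is the Speh representation, which is unitary, and its quotient is tempered.

\begin{lemma}\label{lem Jacquet}
Let $s\geq0$ be at least as large as every exponent in $\DD$.
\begin{enumerate}
\item Every left factor $\xi$ of $I(\DD;\pi_0)$ has $\ex(\xi)\geq-s$. If $s>0$, the part of $r_k(I(\DD;\pi_0))$ with $\ex(\xi)=-s$ is
\[ \sum_{S}\Big(\mathop{\times}_{i\in S}\Delta_i^*\Big)\otimes I(\DD\setminus S;\pi_0), \]
where $S$ runs over the subsets of $\{i\mid s_i=s\}$ of total degree $k$.
\item The representation $L(\DD)^*$ is a left factor of $L(\DD;\pi_0)$ and of no other constituent of $I(\DD;\pi_0)$.
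\end{enumerate}
\end{lemma}

\begin{proof}
Apply \eqref{eq Tadic} repeatedly. By Casselman's criterion, the factor coming from $\pi_0$ has exponent $\geq0$. For $\kappa=\Delta_i$, we have $\ex(\kappa_1)\geq s_i$ and $\ex(\kappa_3^*)\geq-s_i$. The last inequality is an equality only when $\kappa_3=\Delta_i$. This proves (1).

Now take $k=\deg I(\DD)$. The same estimates show that $\ex(\xi)\geq \ex(L(\DD)^*)$ for every left factor of degree $k$, with equality only in the term $I(\DD)^*\otimes\pi_0$. This term contains $L(\DD)^*\otimes\pi_0$ once. Together with \eqref{eq stages}, this proves (2).
\end{proof}

\subsection{Jantzen decomposition}

Let $\Sigma$ be either the set of supercuspidal representations of the groups $\GL_k(L)$ with exponent in $\Z$, or its complement. An irreducible representation of $G_n$ is \emph{$\Sigma$-pure} if the general linear part of its cuspidal support lies in $\Sigma$. The next lemma is the elementary part of \cite{Jan97}. We include the proof because that paper does not treat unitary groups. In the lemma, $\eta$ and $\eta'$ denote representations supported outside $\Sigma$.

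\begin{lemma}\label{lem Jantzen}
For each irreducible $\pi$ there is a unique $\Sigma$-pure $\pi_\Sigma$ such that $\eta\otimes\pi_\Sigma\leq r(\pi)$ for some $\eta$. It has the following properties.
\begin{enumerate}
\item If $\pi'\leq\eta'\rtimes\pi$ or $\eta'\otimes\pi'\leq r(\pi)$, then $\pi'_\Sigma=\pi_\Sigma$.
\item An irreducible $\kappa$ supported in $\Sigma$ is a left factor of $\pi$ if and only if it is a left factor of $\pi_\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Embed $\pi$ in a representation induced from a supercuspidal one. The factors in $\Sigma$ commute with those outside $\Sigma$. So $\pi\hookrightarrow\eta\rtimes\sigma$ with $\eta$ irreducible and $\sigma$ $\Sigma$-pure, which gives existence.

Let $\eta$ be any representation of finite length supported outside $\Sigma$, and suppose that $\eta'\otimes\sigma'\leq r(\eta\rtimes\sigma)$ with $\sigma'$ $\Sigma$-pure. In \eqref{eq Tadic}, the factor $\xi$ has degree zero because $\sigma$ is $\Sigma$-pure, and $\kappa_2$ has degree zero because $\sigma'$ is. Hence $\sigma'=\sigma$. This gives uniqueness and the first case of (1). The second case follows from the transitivity of Jacquet functors.

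A left factor of $\eta\rtimes\sigma$ supported in $\Sigma$ is a left factor of $\sigma$, by \eqref{eq Tadic}. Conversely, if $\kappa$ is a left factor of $\pi_\Sigma$, then $\pi$ has a left factor $\xi$ with $\eta\otimes\kappa\leq r(\xi)$. As $\eta$ and $\kappa$ lie on different cuspidal lines, $\xi\cong\eta\times\kappa\cong\kappa\times\eta$. So $\kappa$ is a left factor of $\pi$.
\end{proof}

\begin{prop}\label{prop common}
Let $\DD=\DD_0\sqcup\DD_1$ with $\DD_0$ integral and $\DD_1$ half-integral. The representations
\[ I(\DD_1)\rtimes L(\DD_0;\pi_0)\quad\text{and}\quad I(\DD_0)\rtimes L(\DD_1;\pi_0) \]
are quotients of $I(\DD;\pi_0)$, and their only common constituent is $L(\DD;\pi_0)$.
\end{prop}

\begin{proof}
The members of $\DD_0$ commute with those of $\DD_1$, which gives the first claim. For the second, we may assume that both parts are non-empty. Let $\pi'$ be a common constituent, let $\kappa_i=L(\DD_i)^*$, and let $\Sigma$ be the integral set.

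Lemma \ref{lem Jantzen} for the complement of $\Sigma$ gives $\kappa_1\otimes\pi''\leq r(\pi')$ for some $\pi''$. The same lemma for $\Sigma$ gives $\pi''_\Sigma=\pi'_\Sigma=L(\DD_0;\pi_0)_\Sigma$, so $\kappa_0$ is a left factor of $\pi''$. Therefore $\kappa_1\times\kappa_0=L(\DD)^*$ is a left factor of $\pi'$. Now apply Lemma \ref{lem Jacquet}(2).
\end{proof}

\subsection{Arthur parameters and the tempered case}\label{sec parameters}

An \emph{Arthur parameter} of $G_n$ is an $n$-dimensional representation
\[ M=\bigoplus_{b\geq1}M^{(b)}\boxtimes S_b \]
of $WD_L\times\SL_2(\BC)$, with each $M^{(b)}$ tempered, which is conjugate self-dual for $L/K$ of sign $(-1)^{n-1}$. Its $L$-parameter is $\phi_M=\bigoplus_xM_x\nu^x$, where
\[ M_x=M^{(2|x|+1)}\oplus M^{(2|x|+3)}\oplus\cdots. \]
Let $\DD_M$ be the multi-set of all $\delta\nu^x$, where $x>0$ and $\delta$ runs over the irreducible summands of $M_x$. Then
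\[ \Pi_{\phi_M}=\{L(\DD_M;\pi_0)\mid\pi_0\in\Pi_{M_0}\}. \]

\begin{lemma}\label{lem relevant}
The parameter $M$ is relevant if and only if $\theta M_{x+1/2}\subset M_x$ for all $x\in\frac12\Z_{\geq0}$.
\end{lemma}

\begin{proof}
Equation \eqref{eq relevant} says that $M^{(b)}=N_b+\theta N_{b+1}$ for all $b\geq1$. Its unique finitely supported solution in virtual representations is $N_b=M_{(b-1)/2}-\theta M_{b/2}$.
\end{proof}

We quote the following from the endoscopic classification for quasi-split unitary groups.

\begin{thm}[\cite{Mok15}]\label{thm Mok}
\
\begin{enumerate}
\item Let $M=\delta\oplus\delta^*\oplus M'$ be tempered. Then $\Pi_M$ consists of the summands of $\delta\rtimes\pi'$ for $\pi'\in\Pi_{M'}$. If $\delta\subset M'$, then $\delta\rtimes\pi'$ is irreducible.
\item For any Arthur parameter $M$, the members of $\Pi_{\phi_M}$ are unitary.
\end{enumerate}
\end{thm}

We also need the tempered twisted conjecture, both for general linear groups relative to $L/E'$ and for $G_n$.

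\begin{thm}[\cite{Le25a,Le25b}]\label{thm Le}
\
\begin{enumerate}
\item For every $\delta$, we have $m'(\delta)=1$.
\item For every tempered parameter $M$ of $G_n$, we have $\sum_{\pi\in\Pi_M}m(\pi)=1$.
\end{enumerate}
\end{thm}

We write $T_\delta$ and $V(M)$ for the spaces that contribute in (1) and (2).

\section{The orbit filtration}\label{sec orbits}

Mackey theory for the twisted problems was developed in \cite{GGP23,CG25}. We need a homological version for inducing data of finite length, and we derive it in this section.

\subsection{The strata}

Let $H_i$ denote smooth homology. For representations $\pi$ of $G_n$ and $\kappa$ of $\GL_k(L)$, set
\[ h_i(\pi)=\bigoplus_VH_i(\UU(V),\pi\otimes\overline{\omega}_V),\qquad h_i'(\kappa)=\bigoplus_TH_i(\UU(T),\kappa\otimes\overline{\omega}_T). \]
These vanish when $i$ exceeds the split ranks of the groups involved. The dual of $h_0(\pi)$ is $\bigoplus_V\Hom_{\UU(V)}(\pi,\omega_V)$, and similarly for $h_0'(\kappa)$.

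Let $\sigma$ be a representation of $G_{n-2k}$. We view $\kappa\rtimes\sigma$ as the sections of a sheaf on the space of $k$-dimensional isotropic subspaces $X\subset V_K$. Define
\[ X_1=X\cap\tau X,\qquad X_2=X\cap(\tau X)^\perp, \]
and let $d,e,f$ be the dimensions of $X_1$, $X_2/X_1$ and $X/X_2$. Both $d$ and $d+e$ are upper semicontinuous. Hence $\kappa\rtimes\sigma$ has a finite $\UU(V)$-stable filtration whose graded pieces are the compactly supported sections over the strata with fixed $(d,e)$. The stratum $(0,0)$ is open, and we call the others \emph{boundary strata}. Let $h_i^{d,e}(\kappa,\sigma)$ be the $i$-th homology of the graded piece tensored with $\overline\omega_V$, summed over $V$.

\begin{prop}\label{prop Mackey}
The space $h_*^{d,e}(\kappa,\sigma)$ is isomorphic to the direct sum of the spaces
\[ H_*\big(\GL_d(E)\times\GL_e(L)\times\UU(T)\times\UU(V_0),\ r_{d,e,f}(\kappa)\otimes r_e(\sigma)\otimes\chi\otimes\overline\omega_T\otimes\overline\omega_{V_0}\big) \]
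over all $T$ of dimension $f$ and all $V_0$ of dimension $n-2k-2e$. Here $g\in\GL_e(L)$ acts on $r_e(\sigma)$ through $\tau(g)$, and for $a\in\GL_d(E)$,
\[ \chi(a,g)=\mu^{-1}(\det a)\,\nu^{1/4}(a)\cdot\mu_L^{-1}(\det g)\,\nu^{1/2}(g). \]
In particular, $h_*^{0,0}(\kappa,\sigma)\cong h_*'(\kappa)\otimes h_*(\sigma)$.
\end{prop}

\begin{proof}
\emph{Step 1.} We recall the contribution of one orbit for a Galois pair (compare \cite[\S4]{LR03}). Let $H$ and $G$ be the groups of $F$-points and $K$-points of a connected reductive group, with Galois involution $\tau$. Let $P=\sM N$ be a parabolic subgroup of $G$, let $\xi$ be a representation of $\sM$, and let $\Omega$ be a representation of $H$. After conjugating $P$, we may assume that the orbit is that of the base point.

Choose $\sM$ so that $\sM_1=\sM\cap\tau\sM$ is a Levi subgroup of $P\cap\tau P$, and let $U$ be the unipotent radical of $P\cap\tau P$. The stabilizer in $H$ is $S=\sM_1^\tau U^\tau$. The group $U/(N\cap\tau N)$ is the product of $\sM\cap\tau N$ and its conjugate under $\tau$. Hence $U^\tau$ projects onto $\sM\cap\tau N$, with kernel $Z=H\cap N$.

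Put $P_1=(\sM\cap\tau P)N$. The Lie algebra of its unipotent radical is $\mathfrak{u}\oplus(\mathfrak{n}\cap\tau\overline{\mathfrak{n}})$. The group $\sM_1^\tau$ preserves Haar measure on the second summand, because $\tau$ carries that summand to its dual. Also $\mathfrak{u}=\mathfrak{u}^\tau\otimes_FK$. So on $\sM_1^\tau$, the modulus character of $S$ is the square root of that of $P_1$.

Suppose that $U^\tau$ acts trivially on the coinvariants $\Omega_Z$. By Shapiro's lemma and the exactness of coinvariants under unipotent groups, the orbit contributes
\begin{equation}\label{eq orbit}
H_*\big(\sM_1^\tau,\ r_{\sM\cap\tau P}(\xi)\otimes\Omega_Z\big)
\end{equation}
to the homology of $\mathrm{Ind}_P^G(\xi)\otimes\Omega$.

\emph{Step 2.} Now let $P$ be the stabilizer of $X$. The form $\langle x,\tau y\rangle$ makes $T=X/X_2$ a non-degenerate skew-Hermitian space for $L/E'$. The radical of $X+\tau X$ is $X_2+\tau X_2$. It equals $Y\otimes_EL$ for an isotropic $Y\subset V$ of dimension $d+2e$. The map $x\mapsto x+\tau x$ gives a decomposition
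\[ Y^\perp/Y=\Res T\oplus V_0. \]

Let $X'$ be another subspace with the same $d$, $e$ and $T$. Choose an isomorphism $X\to X'$ that preserves the flags, commutes with $\tau$ on $X_1$, and induces an isometry on $T$. It extends to a $\tau$-equivariant isometry $X+\tau X\to X'+\tau X'$. By Witt's theorem, $X$ and $X'$ lie in one orbit. Conversely, each pair $(T,V_0)$ arises from exactly one $V$, namely the sum of $\Res T\oplus V_0$ and $d+2e$ hyperbolic planes. The class of $T$ is locally constant on a stratum, so each orbit is open in its stratum.

The group $\sM\cap\tau P$ is the stabilizer of the flag $X_1\subset X_2\subset X$ and of the image of $\tau X_2$ in $X^\perp/X$. So $\sM_1^\tau$ is the group in the statement, with $\GL_e(L)$ acting on $X_2/X_1$ by $g$ and on $\tau X_2/X_1$ by $\tau(g)$.

\emph{Step 3.} We compute $(\omega_V)_Z$ using (W2). For $y\in X_2$ and $a\in E'$, the map
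\[ v\mapsto v+a\langle v,\tau y\rangle y+c(a)\langle v,y\rangle\tau y \]
is an isometry which commutes with $\tau$ and lies in $N$. It therefore belongs to $Z$. Extend $\varphi\in\Hom_E(Y,E)$ to an $L$-linear form. The Hermitian form attached to this isometry takes the value
\[ \Tr_{E'/F}\big(a\,N_{L/E'}(\varphi(y))\big) \]
at $\varphi$. This vanishes for all $a$ and $y$ only when $\varphi=0$. Hence the coinvariants under these isometries are given by evaluation at $0$.

The group $U^\tau$ acts unipotently on $Y$ and trivially on $Y^\perp/Y$, so it acts trivially on this quotient. The determinant of $(a,g)\in\GL_d(E)\times\GL_e(L)$ on $Y$ is $\det(a)N_{L/E}(\det g)$. By (W1)--(W3), we obtain $(\overline\omega_V)_Z=\chi\otimes\overline\omega_T\otimes\overline\omega_{V_0}$. Substituting in \eqref{eq orbit} proves the proposition.
\end{proof}

For irreducible $\xi$, put
\[ \xi^\sharp={}^\tau\xi^\vee\otimes\mu_L\nu^{-1/2}=\theta(\xi^*)\nu^{-1/2}. \]
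This operation exchanges integral and half-integral representations.

\begin{lemma}\label{lem vanishing}
Let $\kappa$ and $\sigma$ have finite length, and suppose that $h_i^{d,e}(\kappa,\sigma)\neq0$. Then there are $\xi_1\otimes\xi_2\otimes\xi_3\leq r_{d,e,f}(\kappa)$ and $\xi'\otimes\sigma'\leq r_e(\sigma)$ with the following properties.
\begin{enumerate}
\item If $d>0$, then $\ex(\xi_1)=-\frac14$ and $\xi_1$ is not homogeneous.
\item If $e>0$, then $\xi'$ and $\xi_2^\sharp$ have the same cuspidal support. In particular, $\ex(\xi_2)+\ex(\xi')=-\frac12$.
\item If $i=0$, then $\xi'\cong\xi_2^\sharp$ and $m'(\xi_3)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take composition series in Proposition \ref{prop Mackey} and apply the K\"unneth formula. This produces constituents for which each of the four groups has nonzero homology, in degree zero if $i=0$. Part (3) follows. Part (2) follows from the action of the Bernstein center of $\GL_e(L)$. The center of $\GL_d(E)$ acts trivially on homology, which gives $\ex(\xi_1)=-\frac14$.

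It remains to prove that $H_*(\GL_d(E),\xi\otimes\chi)=0$ for every homogeneous $\xi$ of finite length. Suppose first that $\xi=\rho_1\times\dots\times\rho_t$ with each $\rho_j$ supercuspidal. Apply \eqref{eq orbit} to the pair $(\GL_d(L),\GL_d(E))$ with $\Omega=\chi$. Only orbits with $\sM_1=\sM$ can contribute, and for these $\tau$ permutes the blocks of $\sM$. Let a uniformizer of $F$ act as a scalar on one $\tau$-stable block, or on two blocks exchanged by $\tau$. This element is central in $\sM_1^\tau$. It acts on the coefficients by a scalar of absolute value different from one, since
\[ \ex(\rho_j)+\tfrac14\neq0\quad\text{and}\quad \ex(\rho_j)+\ex(\rho_l)+\tfrac12\neq0. \]
So the homology vanishes.

Any irreducible homogeneous $\xi$ is a quotient of such a product, with homogeneous kernel. The general case follows by induction on the homological degree.
\end{proof}

\subsection{Three consequences}

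The first consequence is an upper bound, analogous to the reduction of M{\oe}glin and Waldspurger for Bessel models (\cite{MW12}).

\begin{prop}\label{prop upper}
Let $s\geq0$, and let $\sigma$ be of finite length with all left factors of exponent $\geq-s$. Then
\[ m(\delta\nu^s\rtimes\sigma)\leq m(\sigma). \]
Any $V$ contributing to the left side has the form $\Res T_\delta\oplus V'$, with $V'$ contributing to the right side. In particular,
\begin{equation}\label{eq upper}
m(L(\DD;\pi_0))\leq m(I(\DD;\pi_0))\leq m(\pi_0)\leq1,
\end{equation}
and $m$ is finite on representations of finite length.
\end{prop}

\begin{proof}
Every left factor of $\delta\nu^s$ has exponent $\geq s$. So the boundary strata have no homology, by Lemma \ref{lem vanishing}(1) if $d>0$ and by Lemma \ref{lem vanishing}(2) if $d=0$. The first two claims follow from Proposition \ref{prop Mackey} and Theorem \ref{thm Le}(1). For \eqref{eq upper}, apply them repeatedly using Lemma \ref{lem Jacquet}(1), and then use Theorem \ref{thm Le}(2).
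\end{proof}

The second uses the open stratum. It is an algebraic form of the familiar passage to the leading term of a rational family of functionals (compare \cite{BD08}).

\begin{prop}\label{prop open}
Let $\Delta_1,\dots,\Delta_r$ be essentially square-integrable, in any order, and let $\sigma$ have finite length. Put $\Pi=\Delta_1\times\dots\times\Delta_r\rtimes\sigma$, and let $\Pi'$ be obtained by omitting one factor $\Delta_j$. If $\Pi'$ is distinguished, then so is $\Pi$.
\end{prop}

\begin{proof}
Let $A=\BC[t,t^{-1}]$, and let $\Delta_A$ be the twist of $\Delta_j\otimes A$ by $t^{\mathrm{val}\circ\det}$. We first study $C=h_0(\Delta_A\rtimes\Pi')$.

On a boundary stratum, take a uniformizer of $F$ in the center of $\GL_d(E)$ if $d>0$, and of $\GL_e(L)$ otherwise. It acts on the coefficients as $t^lB$, where $l\neq0$ and $B$ comes from an automorphism of a representation of finite length. Thus $Q(B)=0$ for some nonzero polynomial $Q$. Central elements act trivially on homology, so $Q(t^{-l})$ annihilates the homology of the stratum.

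The open stratum contributes $A\otimes h_0'(\Delta_j)\otimes h_0(\Pi')$ in degree zero, which is free of finite positive rank. The kernel and cokernel of its map to $C$ are killed by a nonzero element of $A$. Hence $C$ modulo torsion is nonzero and finitely generated.

Let $\Pi_A$ be obtained from $\Pi$ by replacing $\Delta_j$ with $\Delta_A$. Move $\Delta_A$ to the front by standard intertwining operators and clear denominators (\cite[\S IV]{Wal03}). This gives $A$-linear maps in both directions between $\Pi_A$ and $\Delta_A\rtimes\Pi'$, whose composites are multiplication by nonzero elements of $A$. So $h_0(\Pi_A)$ modulo torsion is also nonzero and finitely generated, hence free. Therefore
\[ h_0(\Pi)=h_0(\Pi_A)/(t-1)h_0(\Pi_A)\neq0.\qedhere \]
\end{proof}

The third uses the closed subset $f=0$.

\begin{prop}\label{prop closed}
Let $\lambda$ be an irreducible homogeneous representation of $\GL_k(L)$, and let $\sigma$ have finite length. Suppose that there is a surjection $r_k(\sigma)\twoheadrightarrow\lambda^*\otimes\sigma_1$ with $\sigma_1$ distinguished. Then $(\theta\lambda)\nu^{-1/2}\rtimes\sigma$ is distinguished.
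\end{prop}

\begin{proof}
Put $\kappa=(\theta\lambda)\nu^{-1/2}$, so that $\kappa^\sharp=\lambda^*$. The representation $\kappa\rtimes\sigma$ surjects onto the sections over the closed subset $f=0$. In this subset the stratum $(0,k)$ is open. The other strata have $d>0$, so they have no homology by Lemma \ref{lem vanishing}(1). Hence $h_0(\kappa\rtimes\sigma)$ surjects onto $h_0^{0,k}(\kappa,\sigma)$. By Proposition \ref{prop Mackey}, the latter surjects onto
\[ (\kappa\otimes\kappa^\vee)_{\GL_k(L)}\otimes h_0(\sigma_1)\neq0.\qedhere \]
\end{proof}

\section{Langlands data of exponent one half}\label{sec half}

In this section, we prove the existence statement for parameters involving only $S_1$ and $S_2$. For $N=\delta_1\oplus\dots\oplus\delta_r$, write $\DD(N)=\{\delta_1\nu^{1/2},\dots,\delta_r\nu^{1/2}\}$. We need two lemmas. The first removes a pair $\delta\oplus\delta^*$ from $N$.

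\begin{lemma}\label{lem pair}
Let $N=\delta\oplus\delta^*\oplus N'$, and let $\pi_0'$ be irreducible and tempered. Suppose that $\sigma=L(\DD(N');\pi_0')$ is unitary. Then there is a surjection
\[ r\big(L(\DD(N);\pi_0')\big)\twoheadrightarrow\delta\nu^{-1/2}\otimes(\delta\nu^{1/2}\rtimes\sigma). \]
\end{lemma}

\begin{proof}
Put $\pi'=L(\DD(N);\pi_0')$, $J=\delta\nu^{1/2}\rtimes\sigma$, $k=\dim\delta$ and $l=\dim N$. By Lemma \ref{lem Jacquet}(2), $\pi'$ has a left factor of degree $l$ and exponent $-\frac12$.

Since $\pi'$ is a quotient of $\delta^*\nu^{1/2}\rtimes J$, it is a constituent of $\delta\nu^{-1/2}\rtimes J$. So it occurs in $u(\delta)\rtimes\sigma$ or in $\kappa\rtimes\sigma$, where $\kappa$ is the tempered quotient of $\delta\nu^{-1/2}\times\delta\nu^{1/2}$. By \eqref{eq Tadic} and Lemma \ref{lem Jacquet}(1), the left factors of $\kappa\rtimes\sigma$ of exponent $-\frac12$ have degree at most $l-2k$. Hence $\pi'\leq u(\delta)\rtimes\sigma$. This representation is unitary, so
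\[ \pi'\hookrightarrow u(\delta)\rtimes\sigma\hookrightarrow\delta\nu^{-1/2}\rtimes J. \]

The corresponding map $r_k(\pi')\to\delta\nu^{-1/2}\otimes J$ has image $\delta\nu^{-1/2}\otimes J'$ for a subrepresentation $J'\subset J$. Then $\pi'\hookrightarrow\delta\nu^{-1/2}\rtimes J'$. In \eqref{eq Tadic} for this induced representation, each of the three general linear factors has exponent $\geq-\frac12$. It follows that $J'$ has a left factor of exponent $-\frac12$ and degree at least $l-k$.

Now $J$ is a quotient of $I(\DD(\delta\oplus N');\pi_0')$. By Lemma \ref{lem Jacquet}(1), this left factor must be $L(\DD(\delta\oplus N'))^*$. By Lemma \ref{lem Jacquet}(2), the unique irreducible quotient of $J$ is a constituent of $J'$. It occurs only once in $J$, so $J'=J$.
\end{proof}

The second lemma removes a conjugate self-dual summand of multiplicity one.

\begin{lemma}\label{lem single}
Let $N\boxtimes S_2\oplus M_0\boxtimes S_1$ be an Arthur parameter, and let $\pi_0\in\Pi_{M_0}$. Suppose that $N=\delta\oplus N'$, where
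\[ \delta\cong\delta^*,\qquad \delta\not\subset N',\qquad \theta\delta\subset M_0. \]
If $L(\DD(N');\pi_0)$ is distinguished, then so is $\pi=L(\DD(N);\pi_0)$.
\end{lemma}

\begin{proof}
Put $k=\dim\delta$ and $\Pi_s=(\theta\delta)\nu^s\rtimes\pi$, realized on a space independent of $s$. By \eqref{eq stages} and Proposition \ref{prop closed} with $\lambda=\delta\nu^{1/2}$, we have
\begin{equation}\label{eq Pi0}
h_0(\Pi_0)\neq0.
\end{equation}

The representation $\theta\delta$ commutes with the members of $\DD(N)$. So $\Pi_0$ is a quotient of $I(\DD(N))\rtimes(\theta\delta\rtimes\pi_0)$, which is a standard module by Theorem \ref{thm Mok}(1). By Theorem \ref{thm Mok}(2), $\Pi_0$ is unitary. It is therefore irreducible.

As $(\theta\delta)^*\cong\theta\delta$, the standard intertwining operator maps $\Pi_s$ to $\Pi_{-s}$. Multiply it by a power of $s$ so that it is holomorphic and nonzero at $s=0$. By Schur's lemma, a further scaling gives an operator
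\[ R(s)=1+sR_1+O(s^2). \]
Write $\Pi_s(g)=\Pi_0(g)+s\dot\Pi(g)+O(s^2)$. The relation $R(s)\Pi_s(g)=\Pi_{-s}(g)R(s)$ gives
\[ 2\dot\Pi(g)=\Pi_0(g)R_1-R_1\Pi_0(g). \]
Let $A=\BC[s]/(s^2)$, and let $\Pi_A$ be the family $\Pi_s$ modulo $s^2$. The last identity says that $1+\frac s2R_1$ is an $A$-linear isomorphism $\Pi_A\to\Pi_0\otimes A$. Hence $h_0(\Pi_A)\cong h_0(\Pi_0)\otimes A$, and by \eqref{eq Pi0},
\begin{equation}\label{eq not killed}
s\cdot h_0(\Pi_A)\neq0.
\end{equation}

We now examine the boundary strata of $\Pi_A$, using Lemma \ref{lem vanishing}. Those with $d>0$ have no homology. If $d=0$ and $0<e<k$, then $\ex(\xi_2)>0$ and $\ex(\xi')\geq-\frac12$, so these strata have no homology either.

For the stratum $(0,k)$, only one summand of $r_k(\pi)$ can contribute, namely the one on which $\GL_k(L)$ has the cuspidal support of $(\theta\delta)^\sharp=\delta\nu^{-1/2}$. A product of unitary discrete series with the same cuspidal support as $\delta$ is $\delta$ itself, and $\delta$ occurs once in $N$. So by Lemma \ref{lem Jacquet}(1), the corresponding summand for
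\[ I(\DD(N);\pi_0)=\delta\nu^{1/2}\rtimes I(\DD(N');\pi_0) \]
is the single layer $\delta\nu^{-1/2}\otimes I(\DD(N');\pi_0)$ of the geometric lemma. The summand for $\pi$ is a quotient of this layer. A uniformizer in the center of $\GL_k(L)$ therefore acts on the corresponding coefficients in Proposition \ref{prop Mackey} by a scalar $1+as$ with $a\neq0$. It acts trivially on homology, so $s$ annihilates the homology of this stratum.

If $h_0(\pi)=0$, then the open stratum contributes nothing in degree zero, and $s$ annihilates $h_0(\Pi_A)$. This contradicts \eqref{eq not killed}.
\end{proof}

\begin{thm}\label{thm half}
Let $N\boxtimes S_2\oplus M_0\boxtimes S_1$ be an Arthur parameter with $\theta N\subset M_0$. Let $\pi_0$ be the distinguished member of $\Pi_{M_0}$. Then $L(\DD(N);\pi_0)$ is distinguished.
\end{thm}

\begin{proof}
We use induction on $\dim N$, the case $N=0$ being trivial. Note that $N\cong N^*$. If $N$ has no summand of the form $\delta\oplus\delta^*$, then its irreducible summands are conjugate self-dual and pairwise distinct. In that case Lemma \ref{lem single} and the induction hypothesis give the result.

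Otherwise write $N=\delta\oplus\delta^*\oplus N'$ and $\kappa=\theta(\delta^*)$. Then $M_0=\kappa\oplus\kappa^*\oplus M_0'$ with $\theta N'\subset M_0'$. Both $N\boxtimes S_2\oplus M_0'\boxtimes S_1$ and $N'\boxtimes S_2\oplus M_0'\boxtimes S_1$ are Arthur parameters. By Theorem \ref{thm Mok}(1), $\pi_0$ is a summand of $\kappa\rtimes\pi_0'$ for some $\pi_0'\in\Pi_{M_0'}$. By Proposition \ref{prop upper} with $s=0$, $\pi_0'$ is distinguished.

The representation $\sigma=L(\DD(N');\pi_0')$ is unitary, and it is distinguished by induction. So $\delta\nu^{1/2}\rtimes\sigma$ is distinguished by Proposition \ref{prop open}. Apply Lemma \ref{lem pair}, and then Proposition \ref{prop closed} with $\lambda=\delta^*\nu^{1/2}$. We find that
\[ \kappa\rtimes L(\DD(N);\pi_0') \]
is distinguished.

This representation is unitary and is a quotient of $I(\DD(N))\rtimes(\kappa\rtimes\pi_0')$. So it is a direct sum of representations $L(\DD(N);\pi_1)$ with $\pi_1\in\Pi_{M_0}$. One of them is distinguished. For that one, \eqref{eq upper} and Theorem \ref{thm Le}(2) give $\pi_1=\pi_0$.
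\end{proof}

\section{Distinguished members for relevant parameters}\label{sec main}

\begin{thm}\label{thm main}
Let $M$ be a relevant Arthur parameter of $G_n$, and let $\pi_0$ be the distinguished member of $\Pi_{M_0}$. Then $\pi=L(\DD_M;\pi_0)$ is the only distinguished member of $\Pi_{\phi_M}$. We have $m(\pi)=1$, and the contributing space is $V(M|_{WD_L})$.
\end{thm}

\begin{proof}
By \eqref{eq upper} and Theorem \ref{thm Le}(2), no other member is distinguished, and $m(I(\DD_M;\pi_0))\leq1$.

Write $\DD_M=\DD_0\sqcup\DD_1$ with $\DD_0$ integral and $\DD_1$ half-integral. We claim that
\[ Q_i=I(\DD_{1-i})\rtimes L(\DD_i;\pi_0) \]
is distinguished for $i=0,1$. Fix $i$ and write $\DD_i=\DD'\sqcup\DD(N)$, where $\DD'$ consists of the members of exponent $\geq1$.

The representation $N$ is the part of $M_{1/2}$ on which the Deligne $\SL_2(\BC)$ acts through irreducible representations with dimensions of one fixed parity. So $N$ is conjugate self-dual of the same sign as $M_{1/2}$, and $N\boxtimes S_2\oplus M_0\boxtimes S_1$ is an Arthur parameter. Lemma \ref{lem relevant} with $x=0$ gives $\theta N\subset M_0$. By Theorem \ref{thm half}, $L(\DD(N);\pi_0)$ is distinguished.

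Put $\DD''=\{(\theta\Delta)\nu^{-1/2}\mid\Delta\in\DD'\}$. By \eqref{eq stages} and Proposition \ref{prop closed} with $\lambda=L(\DD')$, the representation $L(\DD'')\rtimes L(\DD_i;\pi_0)$ is distinguished. Hence so is $I(\DD'')\rtimes L(\DD_i;\pi_0)$. Lemma \ref{lem relevant} with $x\geq\frac12$ shows that $\DD''$ is a sub-multi-set of $\DD_{1-i}$. Using Proposition \ref{prop open}, insert the other members of $\DD_{1-i}$ one at a time, keeping the exponents in decreasing order. This proves the claim.

Both $Q_0$ and $Q_1$ are quotients of $I=I(\DD_M;\pi_0)$, say with kernels $K_0$ and $K_1$. Since $m(I)\leq1$, their functionals pull back to proportional functionals on $I$, for the same $V$. So $I/(K_0+K_1)$ is distinguished. By Proposition \ref{prop common}, all of its constituents are isomorphic to $\pi$. As $\pi$ occurs once in $I$, this quotient is $\pi$. Thus $m(\pi)=1$.

It remains to identify $V$. Write $\DD_M=\{\delta_1\nu^{s_1},\dots,\delta_r\nu^{s_r}\}$. By Proposition \ref{prop upper},
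\[ V=\Res T_{\delta_1}\oplus\dots\oplus\Res T_{\delta_r}\oplus V(M_0). \]
The tempered representation $\delta_1\times\dots\times\delta_r\rtimes\pi_0$ is distinguished by Proposition \ref{prop open}. By Proposition \ref{prop upper} with $s=0$, it is distinguished for this same $V$. Its summands have parameter $\bigoplus_xM_x=M|_{WD_L}$, so $V=V(M|_{WD_L})$.
\end{proof}

\section{Necessity of relevance}\label{sec converse}

\subsection{The higher inclusions}

As for general linear groups (\cite{Gur22,Cha22}), the constraints come from Bernstein--Zelevinsky derivatives of Speh representations. They enter our problem through the following lemma.

\begin{lemma}\label{lem generic}
Let $\kappa$ be irreducible and homogeneous. If $m'(\kappa)\neq0$, then $\kappa$ is generic.
\end{lemma}

\begin{proof}
We work with representations of finite length that are all integral or all half-integral. Let $\one$ be the trivial representation of $G_0$. By Lemma \ref{lem vanishing}(1) and (2), the boundary strata of $\kappa\rtimes\one$ and of $\kappa_1\rtimes(\kappa_2\rtimes\one)$ have no homology. Hence $h_*(\kappa\rtimes\one)\cong h_*'(\kappa)$, and
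\begin{equation}\label{eq multiplicative}
h_*'(\kappa_1\times\kappa_2)\cong h_*'(\kappa_1)\otimes h_*'(\kappa_2).
\end{equation}

Let $\rho$ be supercuspidal, and let $G^1$ be the kernel of $\nu$. This subgroup contains $\UU(T)$. The restriction of $\rho$ to $G^1$ is a summand of finitely many copies of $C_c^\infty(G^1)$, so $h_i'(\rho)=0$ for $i>0$. By \eqref{eq multiplicative} and Theorem \ref{thm Le}(1), a product of supercuspidals has $m'=1$ and no higher homology.

Every irreducible representation embeds in such a product. Descending induction on $i$ now shows that $h_i'$ vanishes on all our representations for $i>0$. So $m'$ is additive in exact sequences.

The generic constituent of a product of supercuspidals is a product of essentially square-integrable representations. It has $m'=1$ by \eqref{eq multiplicative} and Theorem \ref{thm Le}(1). All other constituents therefore have $m'=0$.
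\end{proof}

\begin{thm}\label{thm converse}
Let $M$ be an Arthur parameter such that $\Pi_{\phi_M}$ has a distinguished member. Then $\theta M_{x+1/2}\subset M_x$ for all $x\in\frac12\Z$ with $x\geq1$.
\end{thm}

\begin{proof}
Let $L(\DD_M;\pi_0)$ be distinguished. Fix $x\geq1$, and let $\delta$ occur $l>0$ times in $M_{x+1/2}$. Put $\Delta_\pm=\delta\nu^{x\pm1/2}$.

If $\Delta$ has maximal exponent in a multi-set $\DD$, then $L(\DD;\pi_0)$ is a quotient of $\Delta\rtimes L(\DD\setminus\{\Delta\};\pi_0)$. So by Proposition \ref{prop upper}, removing $\Delta$ preserves distinction. Remove in this way all members of $\DD_M$ of exponent $>x$, except for the $l$ copies of $\Delta_+$.

Since $M_{x+1/2}\subset M_{x-1/2}$ and $x-\frac12>0$, the remaining multi-set also contains $l$ copies of $\Delta_-$. Let $\DD'$ be what is left after deleting these $2l$ members, and put $\sigma=L(\DD';\pi_0)$. The exponents in $\DD'$ are at most $x$, and $\Delta_-$ commutes with the members of exponent $x$. Therefore $\kappa\rtimes\sigma$ is distinguished, where $\kappa$ is the Langlands quotient of $\Delta_+^{\times l}\times\Delta_-^{\times l}$. By the irreducibility of unitary induction (\cite{Ber84}),
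\[ \kappa=(u(\delta)\nu^x)^{\times l}. \]

Some stratum has $h_0^{d,e}(\kappa,\sigma)\neq0$. As $\kappa$ is homogeneous, $d=0$. By Lemmas \ref{lem vanishing}(3) and \ref{lem generic}, there is $\xi_2\otimes\xi_3\leq r_{e,f}(\kappa)$ with $\xi_3$ generic, such that $\xi_2^\sharp$ is a left factor of $\sigma$ if $e>0$. In particular, $\xi_2$ is a constituent of a Bernstein--Zelevinsky derivative of $\kappa$.

By the formula for Jacquet modules of ladder representations (\cite{KL12}), the nonzero derivatives of $u(\delta)\nu^x$ are the representations $L(\{\Delta',\Delta_-\})$, where $\Delta'$ is either absent or a left factor of $\Delta_+$. In the second case $\ex(\Delta')\geq x+\frac12$. The Leibniz rule then gives $e>0$ and $\ex(\xi_2)\geq x-\frac12$, with equality only if $\xi_2=\Delta_-^{\times l}$.

On the other hand, Lemma \ref{lem Jacquet}(1) gives $-\ex(\xi_2)-\frac12=\ex(\xi_2^\sharp)\geq-x$. So equality holds, and
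\[ \xi_2^\sharp=\big((\theta\delta)^*\nu^{-x}\big)^{\times l} \]
is a left factor of $I(\DD';\pi_0)$. By the second part of Lemma \ref{lem Jacquet}(1), $\DD'$ contains at least $l$ copies of $(\theta\delta)\nu^x$.
\end{proof}

\subsection{A non-relevant parameter with a distinguished member}

Let $\mathrm{St}$ be the Steinberg representation of $\GL_2(L)$. Consider the Arthur parameter
\[ M=1\boxtimes S_3\ \oplus\ (\mu_L\mathrm{St})\boxtimes S_1 \]
of $G_5$. It has $M_1=1$, $M_{1/2}=0$ and $M_0=1\oplus\mu_L\mathrm{St}$. So \eqref{eq inclusions} fails at $x=\frac12$, and $M$ is not relevant.

We use the following facts about $G_3$. Let $\one$ now denote the trivial representation of $G_1$, and put $I^\pm=\mu_L\nu^{\pm1/2}\rtimes\one$. There are exact sequences
\begin{equation}\label{eq U3}
0\to\pi^2\to I^+\to\pi^n\to0,\qquad 0\to\pi^n\to I^-\to\pi^2\to0,
\end{equation}
where $\pi^n$ is the Langlands quotient and $\pi^2$ is square-integrable. Moreover, $\Pi_{M_0}=\{\pi^2,\pi^s\}$ with $\pi^s$ supercuspidal (\cite[\S12.2]{Rog90}). For $y\geq0$, the representation $\mu_L\nu^y\rtimes\pi^s$ reduces only at $y=\frac32$ (\cite{Moe07}).

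\begin{thm}\label{thm example}
The member $\pi=L(\{\nu\};\pi^s)$ of $\Pi_{\phi_M}$ is distinguished.
\end{thm}

\begin{proof}
We first show that $\pi^s$ is distinguished. The only boundary stratum of $I^\pm$ is $(1,0)$, and it has no homology by Lemma \ref{lem vanishing}(1). The open orbits have compact stabilizers. So $m(I^\pm)=1$ and $h_i(I^\pm)=0$ for $i>0$. By \eqref{eq U3},
\[ h_1(\pi^2)\cong h_2(\pi^n)=0, \]
since $\UU(V)$ has split rank one. The second sequence in \eqref{eq U3} then gives $m(\pi^n)+m(\pi^2)=1$.

The representation $\pi^n$ is the only member of the $L$-packet of the relevant parameter $\mu_L\boxtimes S_2\oplus1\boxtimes S_1$. So $m(\pi^n)=1$ by Theorem \ref{thm main}. Hence $m(\pi^2)=0$, and $m(\pi^s)=1$ by Theorem \ref{thm Le}(2).

By \eqref{eq stages} and Proposition \ref{prop closed} with $\lambda=\nu$, the representation $\Pi=\mu_L\nu^{1/2}\rtimes\pi$ is distinguished. It is a quotient of the standard module $\nu\times\mu_L\nu^{1/2}\rtimes\pi^s$. Since $\mu_L\nu^{1/2}\rtimes\pi^s$ is irreducible, we also have
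\[ \Pi\hookrightarrow\mu_L\nu^{1/2}\times\nu^{-1}\rtimes\pi^s\cong\nu^{-1}\times\mu_L\nu^{-1/2}\rtimes\pi^s. \]
So the Langlands quotient of this standard module is both the unique irreducible quotient and the unique irreducible subrepresentation of $\Pi$. It occurs once, so $\Pi$ is irreducible. Consequently $\Pi\cong\mu_L\nu^{-1/2}\rtimes\pi$.

Apply Lemma \ref{lem vanishing} to this last realization. The stratum $(1,0)$ has no homology. The stratum $(0,1)$ would require a left factor of $\pi$ of exponent $0$, whereas the left factors of $\pi$ have exponent $\pm1$. Only the open stratum remains, so $m(\pi)=m(\Pi)>0$.
\end{proof}

\end{document}
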